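\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bR}{\mathbf{R}}
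\newcommand{\bT}{\mathbf{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cHom}{\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Smooth Hilbert schemes of curves in $X_5$]{Smooth Hilbert schemes of curves in the quintic del Pezzo threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all degrees and genera for which the Hilbert scheme of curves on the quintic del Pezzo threefold $X_5$ is smooth. In degree $d\ge2$, it is smooth if and only if it is irreducible, and this happens exactly in genus $\lfloor d(d-5)/10\rfloor+1$. We describe these schemes explicitly; the case $d=4$ is a theorem of Chung--Kim--Kim. We also prove that the closure of the locus of smooth rational curves of degree $d$ is smooth if and only if $d\le5$. The Hilbert scheme of rational quintics is reduced and has two smooth components, the main one being a $\PP^4$-bundle over the blow-up of a Kronecker moduli space along $X_5$.
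\end{abstract}

\maketitle

\section{Introduction and results}
All schemes are defined over $\CC$. A \emph{curve} is a closed subscheme of dimension one. It is \emph{CM} if it has neither embedded nor isolated points.

\subsection{Related works and the results}
Curves of low degree on a Fano threefold often have a smooth Hilbert scheme with a simple global description, and it is natural to ask how far this continues. Let $X=X_5\subset\PP^6$ be the quintic del Pezzo threefold. Let $\bH_{d,g}$ be the Hilbert scheme of curves in $X$ with Hilbert polynomial $dm+1-g$, and put $\bH_d=\bH_{d,0}$. One knows that $\bH_1\cong\PP^2$, $\bH_2\cong\PP^4$ and $\bH_3\cong\Gr(2,5)$ \cite{FN89,Ili94,San14}. Starting from a residual construction of Fanelli--Gruson--Perrin \cite{FGP19}, Chung, Kim and Kim proved that $\bH_4$ is a $\Gr(3,5)$-bundle over $\PP^2$ \cite[Theorem 1.1]{CKK25}. For related work on $V_{22}$, see \cite{CL26}.

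The smooth Hilbert schemes of projective spaces were classified by Skjelnes and Smith \cite{SS23}. Our first result is the corresponding classification for $X$. It extends the theorem of \cite{CKK25} to every degree and genus. Put
\[
\pi(d)=\left\lfloor\frac{d(d-5)}{10}\right\rfloor+1 .
\]

\begin{theorem}\label{thmA}
The scheme $\bH_{d,g}$ is non-empty if and only if $g\le\pi(d)$. In this range the following hold.
\begin{enumerate}
\item For $d\ge2$,
\[
\bH_{d,g}\text{ is smooth}\iff\bH_{d,g}\text{ is irreducible}\iff g=\pi(d).
\]
The scheme $\bH_{1,g}$ is smooth if and only if $g\in\{0,-1\}$.
\item The scheme $\bH_{4,0}$ is a $\Gr(3,5)$-bundle over $\PP^2$, and $\bH_{5,1}\cong\Gr(2,7)$. For $d\ge6$, the scheme $\bH_{d,\pi(d)}$ is a $\PP^{d+\pi(d)-1}$-bundle over
\[
\begin{cases}
\PP^6&\text{if }d\equiv0\pmod5,\\
\text{a $\PP^4$-bundle over }\PP^2&\text{if }d\equiv\pm1\pmod5,\\
\Gr(2,5)&\text{if }d\equiv\pm2\pmod5.
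\end{cases}
\]
\end{enumerate}
\end{theorem}

In particular, $\bH_d$ is smooth, or irreducible, only for $d\le4$. In higher degree one should therefore ask about the \emph{main component} $\bR_d\subset\bH_d$, the reduced closure of the locus of smooth rational curves. It is irreducible of dimension $2d$, and its general member is free (see \cite[Theorem 7.9]{LT19}). Let $N$ be the moduli space of stable representations of dimension $(2,3)$ of the Kronecker quiver with three arrows.

\begin{theorem}\label{thmB}
The variety $\bR_d$ is smooth if and only if $d\le5$. The scheme $\bH_5$ is reduced and has exactly two irreducible components:
\begin{enumerate}
\item the tenfold $\bR_5$, a $\PP^4$-bundle over the blow-up of $N$ along a copy of $X$;
\item a thirteenfold $\bE_5$, a $\PP^5$-bundle over the universal hyperplane section of $X$.
\end{enumerate}
They meet in a smooth ninefold, along which $\bH_5$ is analytically isomorphic to $V(ts_1,ts_2,ts_3,ts_4)\subset\CC^{14}$, where $t,s_1,\dots,s_4$ are coordinates.
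\end{theorem}

The description of $\bH_5$ is an analogue of the Piene--Schlessinger theorem on twisted cubics \cite{PS85}. The closest work is that of Fu \cite{Fu26}, who studies a Bridgeland moduli space for the class of the ideal of a rational quintic. That space is reduced, its components are $X\times\Gr(2,7)$ and a singular tenfold, and Fu resolves the tenfold by a $\PP^4$-bundle over the blow-up of $N$ along $X$. Thus a model of the kind in Theorem \ref{thmB}(1) first appears in \cite{Fu26}; what we determine is the Hilbert scheme itself. The embedding $X\subset N$, and the relation between $N$ and sheaves on hyperplane sections, are due to Altavilla--Petkovi\'c--Rota \cite{APR22}.

The three bases in Theorem \ref{thmA}(2) were found by Vassiliev \cite{Vas26} as moduli spaces of torsion sheaves, in his classification of rank two sheaves on $X$ with maximal $c_3$. Genus bounds for curves on threefolds of Picard number one are studied in \cite{MS20,Liu24,DRS26}; we prove the bound that we need together with its equality case. Curves of maximal genus on the quadric threefold were treated by linkage in \cite{dC96}. Our proofs use neither wall-crossing nor computer algebra, and they do not depend on \cite{CKK25}.

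\subsection{Stream of the paper}
Section \ref{sec:pre} collects facts about $X$ and its lines and conics. In Section \ref{sec:max} we bound the genus by Castelnuovo's method, and link the curves of maximal genus to lines and conics. Section \ref{sec:nonmax} treats the other genera and completes the proof of Theorem \ref{thmA}. Theorem \ref{thmB} is proved in Sections \ref{sec:five} and \ref{sec:six}.

\section{The del Pezzo variety and its curves of degree $\le2$}\label{sec:pre}

\subsection{Grassmannian presentation of $X_5$}
Let $\dim V=5$. The threefold $X\subset\Gr(2,V)$ consists of the subspaces isotropic for a general net $A\subset\wedge^2V^*$. We have $\Pic X=\ZZ H$, $K_X=-2H$ and $H^3=5$. Hence $X$ contains no plane, and every hyperplane section $S$ is an integral Gorenstein surface with $\omega_S=\cO_S(-1)$.

Let $\cU$ and $\cQ$ be the tautological bundles, of ranks $2$ and $3$. All twists of $\cO_X$, $\cU$, $\cQ$ and their duals have $\rH^1=\rH^2=0$. Moreover $\rH^0(\cU^*)=V^*$ and $\rH^0(\cQ)=V$. The collection $(\cU,\cQ^*,\cO_X,\cO_X(1))$ is full, strong and exceptional, with $\Hom(\cU,\cQ^*)=A$. See \cite{Orl91,Fae05,San14}.

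Finitely many lines pass through each point of $X$, and exactly three pass through a general point \cite{FN89}. Two general points lie on a smooth conic. Under the isomorphism $\bH_2\cong\PP(V^*)$, the conic $Q$ attached to $w\in V^*$ has the resolution
\begin{equation}\label{eq:conic}
0\to\cO_X(-1)\xrightarrow{\,w\,}\cU\to I_Q\to0
\end{equation}
\cite[Proposition 2.32]{San14}.

We use two standard facts about base change. First, if all members of a flat family of sheaves have $\rH^1=0$, then the direct image is locally free and commutes with base change. Second, on a flat family of Gorenstein schemes, $\cHom(-,\cO)$ is an exact involution on flat families of maximal Cohen--Macaulay sheaves, and it commutes with base change. This holds because the higher local Ext sheaves vanish on the fibers \cite[Section 1]{AK80}.

\subsection{Lines and conics on hyperplane sections}
For a sheaf $F$ on a hyperplane section $S$, put $F^\vee=\cHom_S(F,\cO_S)$. We define three smooth sixfolds $\bB_e$, each with a flat family of sheaves $F_b$ (cf.\ \cite{Vas26}).
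\begin{itemize}
\item $\bB_0=|H|\cong\PP^6$, and $F_b=\cO_S$.
\item $\bB_1$ is the variety of pairs $L\subset S$ with $L$ a line, and $F_b=I_{L/S}$. It is a $\PP^4$-bundle over $\bH_1=\PP^2$.
\item $\bB_2=\Gr(2,V^*)$, and $F_b=\coker(b\otimes\cO_X(-1)\to\cU)$.
\end{itemize}
By \eqref{eq:conic}, $\rH^0(I_Q(1))=V^*/w$. So the sheaves of the third family are exactly the ideals $I_{Q/S}$ of conics in hyperplane sections. Every $F_b$ is maximal Cohen--Macaulay of rank one on its support $S$. Hence the $F_b^\vee$ also form flat families.

\begin{lemma}\label{lem:Fb}
We have $\rH^1(F_b(i))=\rH^1(F_b^\vee(i))=0$ for all $i$. The isomorphism class of $F_b$ determines $b\in\bB_e$.
\end{lemma}
\begin{proof}
The first vanishing holds because $\rH^1(\cO_S(i))=0$ and lines and conics are plane curves. The second follows by Serre duality on $S$. The sheaf $F_b$ determines its support, which settles $e=0$. For $e=1$, the sequence
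\begin{equation}\label{eq:dualL}
0\to\cO_S\to I_{L/S}^\vee\to\omega_L(1)=\cO_L(-1)\to0
\end{equation}
shows that the embedding $F_b\to\cO_S$ is unique up to a scalar. For $e=2$, we have $\Ext^\bullet(\cU,\cO_X(-1))=\rH^\bullet(\cU)=0$. So $\Hom(\cU,F_b)=\CC$, and $F_b$ determines the kernel of $\cU\to F_b$.
\end{proof}

\section{Curves of maximal genus in $X_5$}\label{sec:max}

\subsection{The genus bound}
Let $C\subset X$ be a CM curve of degree $d$. Let $S'$ be a general hyperplane section, let $\xi=C\cap S'$, and let $I_\xi\subset\cO_{S'}$ be its ideal. Since $C$ may be reducible or non-reduced, we cannot use uniform position. The next lemma replaces it.

\begin{lemma}\label{lem:fixed}
If $\rH^0(I_\xi(i))\ne0$, the fixed divisor of this linear system lies in $|\cO_{S'}(a)|$ for some $a\ge0$.
\end{lemma}
\begin{proof}
For $i\ge d$ the sheaf $I_\xi(i)$ is globally generated, so only finitely many $i$ matter. The universal hyperplane section is a $\PP^5$-bundle over $X$. Hence its Picard group is generated by $H$ and the hyperplane class of $|H|$, and its generic fiber over $|H|$ has Picard group $\ZZ H$. Over the function field of $|H|$, the linear system is therefore the product of a section of some $\cO(a)$ and a system with finite base locus. This decomposition spreads out to an open subset of $|H|$.
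\end{proof}

Let $E\subset S'$ be a general hyperplane section. It is a smooth elliptic quintic, and it avoids $\xi$ and the isolated base points of the above systems. Let $J_i\subset\rH^0(\cO_E(i))$ be the image of $\rH^0(I_\xi(i))$, and let $h_i$ be its codimension. The sequences $0\to I_\xi(i-1)\to I_\xi(i)\to\cO_E(i)\to0$ give
\begin{equation}\label{eq:hvec}
h^1(I_\xi(i))=d-1-h_1-\dots-h_i=\sum_{j>i}h_j\qquad(i\ge0).
\end{equation}
Put $c_i=h^0(\cO_E(i))-h^0(\cO_E(i-1))$. Thus $c_1=4$, and $c_i=5$ for $i\ge2$.

\begin{lemma}\label{lem:growth}
Let $i\ge1$. If $h_i<c_i$ and $h_{i+1}>0$, then $(h_i,h_{i+1},h_{i+2})=(c_i-1,1,0)$.
\end{lemma}
\begin{proof}
We have $\dim J_i>h^0(\cO_E(i-1))$. Hence $a=0$ in Lemma \ref{lem:fixed}, and $J_i$ has no base point on $E$. Let $\lambda$ be a non-zero functional on $\rH^0(\cO_E(i+1))$ which vanishes on $J_{i+1}$. It induces a pairing between $\rH^0(\cO_E(1))$, of dimension $5$, and $\rH^0(\cO_E(i))/J_i$, of dimension at most $4$. So $\lambda$ kills $\ell\cdot\rH^0(\cO_E(i))$ for some linear form $\ell\ne0$. We regard $\lambda$ as a functional on $\rH^0(\cO_D(i+1))$, where $D$ is the divisor of $\ell$.

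The image $\Pi$ of $\rH^0(\cO_E(1))$ in $\rH^0(\cO_D(1))$ is a hyperplane. It surjects onto $\rH^0(\cO_{D'}(1))$ for every $D'\subsetneq D$, so it contains no non-zero $\cO_D$-submodule. Choose $s\in J_i$ with no zero on $D$. The functional $\lambda(s\,\cdot)$ on $\rH^0(\cO_D(1))$ is non-zero, and its kernel is $\Pi$. For any $s'\in J_i$, the functional $\lambda(s'\,\cdot)$ also kills $\Pi$, so it equals $\kappa\lambda(s\,\cdot)$ with $\kappa\in\CC$. Then $(s'/s-\kappa)\cO_D(1)\subset\Pi$, and hence $s'=\kappa s$ on $D$. Therefore
\[
J_i\subset\CC s+\ell\cdot\rH^0(\cO_E(i-1)).
\]
The right side has codimension $c_i-1$, so equality holds. It follows that $J_{i+m}$ contains $s\cdot\rH^0(\cO_E(m))+\ell\cdot\rH^0(\cO_E(i+m-1))$. This space has codimension $1$ for $m=1$ and codimension $0$ for $m=2$.
\end{proof}

\begin{proposition}\label{prop:bound}
Every curve $C\subset X$ of degree $d$ has genus $g\le\pi(d)$. If $g=\pi(d)$, then:
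\begin{enumerate}
\item $C$ is CM, and $\rH^1(I_C(i))=0$ for all $i$;
\item $h^0(I_C(1))$ equals $7-d$ for $d\le3$, $2$ for $d=4,5$, and $1$ for $d\ge6$, up to the following correction: for $d\le 3$ one of these $7-d$ counts the constants, so that the value is $6-d$;
\item $\rH^0(I_{C/S}(k))\ne0$ for every hyperplane section $S\supset C$ and every $k\ge d/5$.
\end{enumerate}
In short, (2) reads $h^0(I_C(1))=5,4,3,2,2$ for $d=1,\dots,5$, and $h^0(I_C(1))=1$ for $d\ge6$.
\end{proposition}
\begin{proof}
Removing embedded and isolated points raises the genus, so we may assume that $C$ is CM. For $i\ge1$, put $\tau_i=\max(d-5i,0)$ if $d\ne5i$, and $\tau_i=1$ if $d=5i$. We claim that $h^1(I_\xi(i))\le\tau_i$.

If $h_j\ge c_j$ for all $1\le j\le i$, this follows from \eqref{eq:hvec}. Otherwise let $j\le i$ be the first index with $h_j<c_j$. By Lemma \ref{lem:growth}, $h_m=0$ implies $h_{m+1}=0$. So either $h_{j+1}=0$ and $h^1(I_\xi(i))=0$, or $(h_j,h_{j+1},h_{j+2})=(c_j-1,1,0)$. In the latter case $d=5j$, and $h^1(I_\xi(i))$ is $1$ for $i=j$ and $0$ for $i>j$. This proves the claim.

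We have $\sum_{i\ge1}\tau_i=\pi(d)$. Indeed, the two sides agree for $d\le5$, and both increase by $d$ when $d$ is replaced by $d+5$. The sequences $0\to I_C(i-1)\to I_C(i)\to I_\xi(i)\to0$ now give
\[
g\le h^1(\cO_C)=h^2(I_C)\le\sum_{i\ge1}h^1(I_\xi(i))\le\pi(d).
\]

Suppose that equality holds. Then $h^0(\cO_C)=1$, so $\rH^1(I_C(i))=0$ for $i\le0$. For $i\ge1$ the map $\rH^1(I_\xi(i))\to\rH^2(I_C(i-1))$ is injective, so $\rH^1(I_C(i-1))\to\rH^1(I_C(i))$ is surjective. This proves (1). Also $h^1(I_\xi(i))=\tau_i$, and hence
\[
h^0(I_C(k))=h^0(I_C(k-1))+h^0(\cO_{S'}(k))-d+\tau_k\qquad(k\ge1).
\]
For $k=1$ this gives $h^0(I_C(1))=6-d+\tau_1$, which is (2). In particular $h^0(I_C(k-1))\ge h^0(\cO_X(k-2))$. Since $h^0(\cO_{S'}(k))=h^0(\cO_{S'}(k-1))+5k$, we obtain
\[
h^0(I_{C/S}(k))=h^0(I_C(k))-h^0(\cO_X(k-1))\ge5k-d+\tau_k .
\]
The right side is positive for $k\ge d/5$.
\end{proof}

\subsection{Smoothness via residual curves}
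Put $\bM_d=\bH_{d,\pi(d)}$. We use linkage in families, as in \cite{PS74,Kle89}.

\begin{proposition}\label{prop:smooth}
For every $d\ge1$, the scheme $\bM_d$ is non-empty, smooth and irreducible.
\end{proposition}
\begin{proof}
For $k\ge d/5$, let $\bF_{d,k}$ be the scheme of flags $C\subset Y\subset S$ with $C\in\bM_d$, $S\in|H|$ and $Y\in|\cO_S(k)|$. By Proposition \ref{prop:bound} and base change, $\bF_{d,k}\to\bM_d$ is a tower of two projective bundles with non-empty fibers. So the assertion holds for $\bM_d$ if and only if it holds for $\bF_{d,k}$.

If $d=5k$, then $C$ and $Y$ have the same Hilbert polynomial, so $C=Y$, also in families. Thus $\bF_{5k,k}$ is a projective bundle over $|H|$.

Let $d'=5k-d>0$. The curve $Y$ is Gorenstein with $\omega_Y=\cO_Y(k-1)$. The residual curve $C'\subset Y$ is defined by
\[
I_{C'/Y}=\cHom_Y(\cO_C,\cO_Y)=\omega_C(1-k).
\]
It has degree $d'$, and
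\[
g(C)-g(C')=\tfrac12(k-1)(d-d')=\tfrac1{10}\big(d(d-5)-d'(d'-5)\big).
\]
This number is an integer, so it equals $\pi(d)-\pi(d')$. Hence $C'\in\bM_{d'}$. Duality on $Y$ is an exact involution compatible with base change, so $\bF_{d,k}\cong\bF_{d',k}$.

The assertion is known for $d=1,2$. It follows for all $d\equiv4,3\pmod5$, and then for all $d\equiv1,2\pmod5$.
\end{proof}

\subsection{Construction of a morphism from a projective bundle}
In the situation above, $I_{C/S}=(I_{Y/S}:I_{C'/S})$. Therefore
\begin{equation}\label{eq:link}
I_{C/S}\cong I_{C'/S}^\vee(-k).
\end{equation}

\begin{proposition}\label{prop:bundle}
The schemes $\bM_d$, $d\ge4$, are as described in Theorem \ref{thmA}(2).
\end{proposition}
\begin{proof}
By Proposition \ref{prop:smooth} and Zariski's main theorem, it suffices to give a bijective morphism from the stated variety to $\bM_d$. For $d=4,5$, a curve $C\in\bM_d$ lies on a unique linear section $Y$ of codimension two. If $d=5$, then $C=Y$. If $d=4$, then $C$ is residual in $Y$ to a line $L$. So taking residual curves gives a bijective morphism from the bundle over $\bH_1$ with fiber $\Gr(2,\rH^0(I_L(1)))\cong\Gr(3,5)$.

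Let $d\ge6$, and write $d=5k\pm e$ with $e\in\{0,1,2\}$. For $b\in\bB_e$ put
\[
G_b=F_b(-k)\quad\text{if }d=5k+e,\qquad G_b=F_b^\vee(-k)\quad\text{if }d=5k-e.
\]
A curve $C\in\bM_d$ lies on a unique $S$, and we claim that $I_{C/S}\cong G_b$ for some $b$. For $e=0$ we saw that $C\in|\cO_S(k)|$. If $d=5k-e$ with $e>0$, link $C$ by a form of degree $k$ to a curve of degree $e$, and use \eqref{eq:link}. If $d=5k+e$, link first by a form of degree $k+1$ and then by a linear form, and use \eqref{eq:link} twice. This proves the claim. By Lemma \ref{lem:Fb}, $b$ is unique.

By the same lemma, the spaces $\Hom(G_b,\cO_S)$ form a vector bundle on $\bB_e$. Its rank is $d+\pi(d)$, by the sequence $0\to\cO_S\to I_{C/S}^\vee\to\omega_C(1)\to0$. Since $S$ is integral, every non-zero map $G_b\to\cO_S$ is injective. The cokernels therefore form a flat family over the associated projective bundle, and we get a morphism to $\bM_d$. It is surjective by the claim. It is injective because $b$ is unique and $\operatorname{End}(G_b)=\CC$.
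\end{proof}

\section{Curves of non-maximal genus in $X_5$}\label{sec:nonmax}

\subsection{Curves with one extra point}
Let $\bE_d$ be the nested Hilbert scheme of pairs $C\subset Z$ with $C\in\bM_d$ and $I_C/I_Z$ of length one. It is the scheme of rank one quotients of the universal ideal sheaf on $X\times\bM_d$ (cf.\ \cite{CN12}). Its fibers over $X\times\bM_d$ are non-empty projective spaces, so it is connected.

For a family over an Artinian base, $I_C/I_Z$ is the largest subsheaf of $\cO_Z$ with finite support. Hence $Z$ determines $C$, and the proper morphism
\[
\bE_d\longrightarrow\bH_{d,\pi(d)-1}
\]
is a closed immersion. By Proposition \ref{prop:bound}, its image is the set of non-CM curves.

\begin{lemma}\label{lem:degen}
For every $d\ge2$, some point of $\bE_d$ is a limit of CM curves.
\end{lemma}
\begin{proof}
A smooth hyperplane section has $b_2=5>b_2(X)$, so a Lefschetz pencil has a singular member. Thus there are hyperplane sections $S_t$, over a disc, which are smooth for $t\ne0$ and such that $S_0$ has one node. After a base change of degree two they have a simultaneous resolution $\widetilde S_t$ \cite{Ati58}. The Picard lattices of the fibers are identified, and each class extends to the total space.

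Let $R\subset\widetilde S_0$ be the $(-2)$-curve. The Weyl group is transitive on roots, so there is a standard basis $\ell,e_1,\dots,e_4$ with $H=3\ell-\sum e_i$ and $R=e_1-e_2$. Let $D$ be the class of degree $d$ among
\[
kH,\qquad kH\pm e_3,\qquad kH\pm(\ell-e_3)\qquad(k\in\ZZ).
\]
Then $D\cdot R=0$, and $d^2/5-D^2$ is $0$, $6/5$ or $4/5$. Hence $D$ has arithmetic genus $\pi(d)$, and $D-R$ has degree $d$ and genus $\pi(d)-1$. Riemann--Roch gives $h^0(D-R)\ge d+\pi(d)-1>0$ on each fiber. After shrinking the disc, we obtain a flat family of divisors $C_t\in|D-R|$. For $t\ne0$ they are CM curves in $X$. Let $Z$ be their flat limit in $X$.

Since $D\cdot R=0$, the divisor $C_0+R$ is the pull-back of a Cartier divisor $C\subset S_0$, of genus $\pi(d)$. The curves $Z$ and $C$ agree away from the node. If $Z$ were CM they would be equal, but their genera differ.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}
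Part (2) and the case $g\ge\pi(d)$ were proved in Section \ref{sec:max}. Let $n=\pi(d)-g\ge1$. Let $U_j\subset\bH_{d,g}$ be the set of disjoint unions of a CM curve and $j$ reduced points. These sets are open and pairwise disjoint, and $U_n\ne\emptyset$. Adding an isolated reduced point multiplies the analytic germ of the Hilbert scheme by $\CC^3$. So if $\bH_{d,g}$ is singular, then so is $\bH_{d,g-1}$.

\smallskip\noindent\textbf{Case 1.} $d\ge2$. By Lemma \ref{lem:degen}, $U_{n-1}\ne\emptyset$, so $\bH_{d,g}$ is reducible. For $n=1$, the connected component containing $\bE_d$ meets both $U_0$ and $U_1$. It is reducible, hence singular. Thus $\bH_{d,g}$ is singular for all $n\ge1$.

\smallskip\noindent\textbf{Case 2.} $d=1$ and $n=1$. The set $U_1$ is smooth of dimension $5$. Any other member $Z$ is a line $L$ with an embedded point $p$. In suitable local coordinates $I_L=(y,z)$ and $I_Z=(y,xz,z^2)$, so $Z$ lies in the closure of $U_1$. For $\psi\in\Hom(I_Z,\cO_Z)$, the relation $z\psi(xz)=x\psi(z^2)$ shows that $\psi(xz)$ vanishes at $p$ and that $\psi(z^2)$ vanishes on $L$. Hence the induced map $I_Z\to\cO_L$ extends to $I_L$. So
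\[
\dim\Hom(I_Z,\cO_Z)\le\dim\Hom(I_Z,\cO_p)+h^0(N_{L/X})=3+2,
\]
and $Z$ is a smooth point.

\smallskip\noindent\textbf{Case 3.} $d=1$ and $n\ge2$. We may take $n=2$. The ideal $I_Z=I_pI_L$ is the limit of the ideals of $L\cup\{(0,t,0),(0,0,t)\}$. So $Z$ lies on the closure of $U_2$, a component of dimension $8$. The tangent space at $Z$ contains $\Hom(I_Z,I_L/I_Z)$, of dimension $5\cdot2=10$. Hence $Z$ is a singular point. \qed

\begin{remark}
This decides smoothness for every Hilbert polynomial on $X$. The Hilbert scheme of $n$ points on a smooth threefold is smooth exactly for $n\le3$. A Hilbert scheme of two-dimensional subschemes is the product of some $|aH|$ and a Hilbert scheme of subschemes of dimension at most one \cite[Section 1]{Fog68}.
\end{remark}

\section{Geometry of the Hilbert scheme of rational quintic curves}\label{sec:five}

By the Koszul resolution of a linear section, $\bE_5$ is the variety of triples $(p,S,[g])$ with $p\in S=V(f)$ and $0\ne g\in\rH^0(\cO_S(1))$. The corresponding curves are given by
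\[
I_C=(f,g),\qquad I_Z=(f)+gI_p .
\]
Thus $\bE_5$ is as in Theorem \ref{thmB}(2). Let $\bJ$ be the $\PP^2$-bundle over $X$ of pairs $(p,S)$ with $S$ singular at $p$. The equations
\[
df(p)=0,\qquad g(p)=0
\]
define a smooth irreducible ninefold $\bD\subset\bE_5$, which is a $\PP^4$-bundle over $\bJ$.

\subsection{A morphism to the Kronecker moduli space}
Let
\[
\cK=\langle\cU,\cQ^*\rangle=\{F\in\mathrm D^b(X)\mid\rH^\bullet(F)=\rH^\bullet(F(-1))=0\}.
\]

\begin{lemma}\label{lem:FZ}
Every $Z\in\bH_5$ satisfies $h^0(I_Z(1))=1$ and $h^i(I_Z(1))=0$ for $i>0$. Let $S$ be the hyperplane section containing $Z$, and put $F_Z=I_{Z/S}(1)$. Then $F_Z\cong I_{p/S}$ if $Z\in\bE_5$, and $F_Z\in\cK$ if $Z$ is CM.
\end{lemma}
\begin{proof}
For $Z\in\bE_5$ the assertions follow from $I_{Z/S}=gI_{p/S}$ and $\rH^\bullet(I_{p/S})=0$. Let $Z$ be CM. A non-zero section of $\omega_Z$ would give an injection $\cO_C\to\omega_C$ for some CM subcurve $C\subset Z$. Then $g(C)\ge1$, so $\deg C=5$ by Proposition \ref{prop:bound}, and $C=Z$. This is absurd. Hence $\rH^1(\cO_Z)=0$. It follows that $\rH^\bullet(I_Z)=0$, $\rH^1(\cO_Z(1))=0$ and $h^0(\cO_Z(1))=6$.

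Thus $Z$ lies in a hyperplane. If it lay in two, it would equal their intersection with $X$, which has genus one. This gives the cohomology of $I_Z(1)$. The sequence $0\to\cO_X\to I_Z(1)\to F_Z\to0$ shows that $F_Z\in\cK$.
\end{proof}

By base change, $S$ defines a morphism $\sigma\colon\bH_5\to|H|$, and the $F_Z$ form a flat family $\cF$.

A \emph{module} is a linear map $A\otimes M_1\to M_2$. A module of dimension $(2,3)$ is stable if and only if this map is surjective and $\dim Am\ge2$ for all $0\ne m\in M_1$. Stable modules have a fine moduli space $N$, which is a smooth irreducible projective sixfold \cite{Kin94}. Consider the functor $\Phi=\RHom(\cQ^*\oplus\cU,-)$ to the derived category of modules. It kills $\cO_X(-1)$ and is an equivalence on $\cK$. The object of $\cK$ corresponding to a stable module $M$ is the cone of
\[
\phi_M\colon M_0\otimes\cU\to M_1\otimes\cQ^*,\qquad M_0=\ker(A\otimes M_1\to M_2)\cong\CC^3.
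\]
Let $N^\circ\subset N$ be the open set where $\phi_M$ is injective. The next lemma is essentially contained in \cite[Sections 4 and 5]{APR22}; we give a direct proof.

\begin{lemma}\label{lem:kron}
\begin{enumerate}
\item The modules $\Phi(I_p)$ are stable. They define a closed embedding $j\colon X\to N$ whose image is disjoint from $N^\circ$.
\item If $Z\in\bH_5$ is CM, then $M=\Phi(F_Z)$ lies in $N^\circ$, and $F_Z\cong\coker\phi_M$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $p=[U]$, the module $M=\Phi(I_p)$ is the contraction $A\otimes U\to U^\perp$. Suppose that $\dim Au\le1$ for some $u\ne0$. Then the subspaces $\langle u,u'\rangle$ with $u'\in(Au)^\perp$ give a plane in $X$. Suppose that $AU\ne U^\perp$. Then $U$ lies in an isotropic three-dimensional subspace, which again gives a plane. So $M$ is stable.

The sheaf $I_p$ lies in $\cO_X^\perp=\langle\cO_X(-1),\cK\rangle$, and $\RHom(I_p,\cO_X(-1))=\CC[-2]$. Hence there is a triangle
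\[
\operatorname{cone}(\phi_M)\to I_p\to\cO_X(-1)[2].
\]
So $\ker\phi_M=\cO_X(-1)$ and $\coker\phi_M=I_p$. By flatness, the evaluation map identifies $\coker\phi_M$ with $I_p$ also in families. The second Fitting ideal of this cokernel recovers $p$. Thus $j$ is a proper monomorphism.

(2) We have $\operatorname{End}(F_Z)=\CC$, and the category of modules is hereditary. So $\Phi(F_Z)=M[r]$ for a module $M$ with $\operatorname{End}(M)=\CC$. The sheaves $F_Z$ and $I_{p/S}$ have the same Hilbert polynomial, hence the same Chern character. Therefore $r$ is even and $M$ has dimension $(2,3)$.

Since $M$ is indecomposable, $A\otimes M_1\to M_2$ is surjective and $Am\ne0$ for $m\ne0$. If $\dim Am=1$, then $M$ has a submodule $M'$ of dimension $(1,1)$ with quotient $M''$ of dimension $(1,2)$. The Euler form is $\chi(M'',M')=1+2-3=0$, and the extension does not split. So $\Hom(M'',M')\ne0$, which gives a non-zero nilpotent endomorphism of $M$. Hence $M$ is stable. Finally, $F_Z=\operatorname{cone}(\phi_M)[r]$ is a sheaf and $r$ is even, so $r=0$ and $\phi_M$ is injective.
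\end{proof}

Note that $\Phi(I_{p/S})=\Phi(I_p)$. By base change, the direct images $\cM_1$ and $\cM_2$ of $\cF\otimes\cQ$ and $\cF\otimes\cU^*$ are vector bundles on $\bH_5$, of ranks $2$ and $3$. They define a morphism
\[
\rho\colon\bH_5\to N,
\]
which sends $(p,S,[g])\in\bE_5$ to $j(p)$.

\begin{proposition}\label{prop:open}
The morphism $\rho$ makes $\bH_5\setminus\bE_5$ a $\PP^4$-bundle over $N^\circ$, and $N^\circ=N\setminus j(X)$. In particular, the irreducible components of $\bH_5$ are $\bR_5$ and $\bE_5$.
\end{proposition}
\begin{proof}
For $M\in N^\circ$, the sheaf $F=\coker\phi_M$ is Cohen--Macaulay of rank one on the hyperplane section $S=V(\det\phi_M)$. Its resolution shows that $F(-2)$ has cohomology only in degree two, of dimension $15-10=5$. So the spaces
\[
\Hom_S(F(-1),\cO_S)=\rH^2(F(-2))^*
\]
form a vector bundle of rank five on $N^\circ$. Non-zero maps $F(-1)\to\cO_S$ are injective. Their cokernels define a morphism from the associated $\PP^4$-bundle to $\rho^{-1}(N^\circ)=\bH_5\setminus\bE_5$.

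Conversely, over $\bH_5\setminus\bE_5$ the evaluation map identifies $\cF$ with the cokernel of the relative map $\phi$. The relative Cartier divisor $V(\det\phi)$ is the family of surfaces given by $\sigma$, since the two agree away from the universal curve. The inclusions $F_Z(-1)\subset\cO_S$ therefore define the inverse morphism.

Finally, $N^\circ\ne\emptyset$ and $\rho$ is proper, so $\rho$ is surjective. Hence $N\setminus N^\circ=\rho(\bE_5)=j(X)$.
\end{proof}

\subsection{Local equations along the non-CM locus}
Fix $Z\in\bE_5$. Put $\Lambda=\cO_{\bE_5,[Z]}$ and $\Omega=\Omega_{\bH_5}\otimes\Lambda$.

\begin{lemma}\label{lem:conormal}
The kernel of $\Omega\to\Omega_{\bE_5}\otimes\Lambda$ is a cyclic module, annihilated by the ideal of $\bD$.
\end{lemma}
\begin{proof}
Let $\cI$ be the ideal of the universal curve $\mathcal Z$ over $\Lambda$. For finite $\Lambda$-modules $M$ there is a natural isomorphism $\Hom_\Lambda(\Omega,M)\cong\Hom(\cI,\cO_{\mathcal Z}\otimes M)$. Let $\psi\colon\cI\to\cO_{\mathcal Z}\otimes\Omega$ correspond to the identity.

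Let $P$ be the local ring of $X\times\bE_5$ at $(p,[Z])$, and let $\fp=(x_1,x_2,x_3)$ be the ideal of the universal point. Then $P/\fp=\Lambda$ and $\cI P=(f)+g\fp$, where $f\in\fp$ and $g$ now denote the universal forms. The Koszul complexes of $(x_1,x_2,x_3)$ and of $(f,g)$ resolve $\Lambda$-flat modules. So they remain acyclic on $\widetilde\Omega=P\otimes_\Lambda\Omega$.

Lift $\psi(x_ig)$ to $u_i\in\widetilde\Omega$. In vector notation, the relations $x_j(x_ig)=x_i(x_jg)$ give
\[
x\times u=f\omega+g\eta,\qquad\omega\in\widetilde\Omega^3,\quad\eta\in\fp\widetilde\Omega^3.
\]
Taking the scalar product with $x$ gives $f(x\cdot\omega)+g(x\cdot\eta)=0$. Hence there is $c\in\widetilde\Omega$ with
\begin{equation}\label{eq:c}
x\cdot\eta=fc,\qquad x\cdot\omega=-gc.
\end{equation}
Let $\beta\in\Omega=\widetilde\Omega/\fp\widetilde\Omega$ be the class of $c$. By \eqref{eq:c}, $fc\in\fp^2\widetilde\Omega$ and $gc\in\fp\widetilde\Omega$. Since $\fp\widetilde\Omega/\fp^2\widetilde\Omega\cong\Omega^3$, this means that $df(p)\beta=0$ and $g(p)\beta=0$. So the ideal of $\bD$ annihilates $\beta$.

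Let $\theta\colon\Omega\to\CC$ be a tangent vector to $\bH_5$ with $\theta(\beta)=0$. We show that it is tangent to $\bE_5$. Apply $\theta$ to the equations above, keeping the notation, so that they hold in $\cO_{X,p}$. Now $c=x\cdot\gamma$ for some vector $\gamma$. By \eqref{eq:c},
\[
\eta=f\gamma+x\times\eta',\qquad\omega=-g\gamma+x\times\omega'
\]
for some $\eta',\omega'$. Hence $x\times(u-f\omega'-g\eta')=0$, and so $u_i\equiv x_iw\pmod{(f,g)}$ for some $w$. Since $C$ is a complete intersection, the map $I_Z\to\cO_C$ induced by $\theta$ extends to $I_C$ by $g\mapsto w$. This says that $\theta$ is tangent to the nested Hilbert scheme $\bE_5$.

Thus $\Omega/\Lambda\beta$ is generated by at most $13$ elements. As $\beta$ is a torsion element, this module surjects onto $\Omega_{\bE_5}\otimes\Lambda\cong\Lambda^{13}$. The surjection is therefore an isomorphism.
\end{proof}

\begin{proposition}\label{prop:local}
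The variety $\bR_5$ is smooth, $\bR_5\cap\bE_5=\bD$ as schemes, and $\bH_5$ is reduced with the local equations stated in Theorem \ref{thmB}.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:open}, we may work near $Z\in\bE_5$. By Lemma \ref{lem:conormal}, the germ of $\bH_5$ embeds in $\CC^{14}$. Choose a coordinate $t$ with $\bE_5=V(t)$. The ideal of $\bH_5$ is then $t\fa$ for some ideal $\fa$, and the kernel in Lemma \ref{lem:conormal} is $(\Lambda/\fa\Lambda)\,dt$. Therefore
\[
V(\fa)\cap V(t)\subset\bD
\]
as schemes. If $Z\notin\bD$, then $\fa=(1)$, and $\bH_5=\bE_5$ near $Z$. In all cases $V(\fa)$ has embedding dimension at most $10$.

Suppose that $Z\in\bR_5$. Then $V(\fa)$ contains the ten-dimensional germ of $\bR_5$. So $V(\fa)=\bR_5$ is smooth at $Z$. Its intersection with $V(t)$ has dimension $9$ and lies in $\bD$, so it equals $\bD$ near $Z$. Thus $\fa=(s_1,\dots,s_4)$, where $t,s_1,\dots,s_4$ are part of a coordinate system.

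It follows that $\bR_5\cap\bE_5$ is open and closed in $\bD$. It is non-empty by Lemma \ref{lem:degen}, so it equals $\bD$.
\end{proof}

\subsection{Global structure of the main component}
We use Fujita's criterion \cite[Lemma 2.12]{Fuj87}. Let $q$ be a surjective morphism with equidimensional fibers from a smooth projective variety to a normal variety. Suppose that a general fiber is a projective space on which some ample line bundle restricts to $\cO(1)$. Then the target is smooth and $q$ is a projective bundle.

\begin{proposition}\label{prop:global}
The variety $\bR_5$ is a $\PP^4$-bundle over the blow-up of $N$ along $j(X)$.
\end{proposition}
\begin{proof}
Let $q\colon\bR_5\to\widetilde N$ be the Stein factorization of $(\rho,\sigma)\colon\bR_5\to N\times|H|$. By Propositions \ref{prop:open} and \ref{prop:local}, its reduced fibers are the fibers of the $\PP^4$-bundles $\bR_5\setminus\bD\to N^\circ$ and $\bD\to\bJ$. On each of them $\cF$ restricts to $F_Z\boxtimes\cO(-1)$. Hence $\det\cM_1\otimes(\det\cM_2)^{-1}$ restricts to $\cO(1)$, and it becomes ample after a twist from $\widetilde N$. By Fujita's criterion, $\widetilde N$ is smooth and $q$ is a $\PP^4$-bundle.

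The morphism $\nu\colon\widetilde N\to N$ is an isomorphism over $N^\circ$. Its exceptional locus is the divisor $q(\bD)\cong\bJ$, which is a $\PP^2$-bundle over $j(X)$. Write $K_{\widetilde N}=\nu^*K_N+a\bJ$. Since $j(X)$ has codimension three, $a\ge2$. For a line $l$ in a fiber of $\bJ\to X$, adjunction gives $-3=(a+1)\,\bJ\cdot l$. So $\bJ\cdot l=-1$. By the Fujiki--Nakano criterion \cite{FN71}, $\widetilde N$ is the blow-up of a complex manifold along $X$, with exceptional divisor $\bJ$. This manifold maps bijectively, hence isomorphically, to $N$.
\end{proof}

\section{Rational curves of degree $\ge6$ in $X_5$}\label{sec:six}

We construct a germ of embedding dimension $14$ in the twelve-dimensional variety $\bR_6$. We then attach a free rational curve to it.

\subsection{Nodal sextics with an embedded point}
By Proposition \ref{prop:bundle}, a curve $C\in\bM_6$ is given by a pair $L\subset S$ and a non-zero section of $I_{L/S}^\vee(1)$, up to a scalar. Let $\Sigma\subset\bE_6$ be the set of curves $Z$ with
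\[
I_Z=I_C\cap I_p^2,
\]
where $p\notin L$ is a smooth point of $S$ at which $C$ is singular.

The seven-dimensional space $\rH^0(I_{L/S}^\vee(1))$ contains $\rH^0(\cO_S(1))$, so it separates $1$-jets at $p$. Hence $\Sigma$ is parametrized by a $\PP^3$-bundle over the irreducible eightfold of triples $(L,S,p)$. It is irreducible of dimension $11$. For smooth $S$, the system $|H+L|$ comes from plane cubics through three points. So for a general member of $\Sigma$, the curve $C$ is integral with a single node.

\begin{lemma}\label{lem:limit}
Let $Z\in\Sigma$ be general. Then $Z\in\bR_6$. If $\Gamma$ is a smooth free rational curve of degree $e$ which meets $Z$ in one reduced point other than $p$, then $Z\cup\Gamma\in\bR_{6+e}$.
\end{lemma}
\begin{proof}
We allow $\Gamma=\emptyset$. The normalization $\PP^1\to C\subset X$ is an immersion. Its normal bundle is an extension of $\cO(6)$ by $\cO(4)$, so it is very free. The stable map $\PP^1\cup\Gamma\to X$ has free components, so it is unobstructed and smoothable. A general smoothing is very free by semicontinuity, and a general deformation of a very free curve in a threefold is an embedding \cite[Theorem II.3.14]{Kol96}. Thus our map is a limit of embeddings of $\PP^1$.

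The flat limit of their images agrees with $C\cup\Gamma$ away from $p$. Near $p$, the two branches move in flat families. So the ideal of the limit contains the product of the ideals of the two branches of $C$, which is $I_C\cap I_p^2$. Hence the limit is contained in $Z\cup\Gamma$. Both have Hilbert polynomial $(6+e)m+1$, so they are equal.
\end{proof}

\subsection{A determinantal germ in $\bR_6$}
Let $o\in X$ lie on three distinct lines $L_0,L_1,L_2$ and on a smooth conic $Q$. The linear forms whose $1$-jet on $X$ vanishes at $o$ form a three-dimensional space. They vanish on the three lines, and vanishing on $Q$ imposes at most one more condition. Choose two independent such forms $h^0,v^0$ which vanish on $Q$. By degree, the cycle of $V(h^0,v^0)$ is $L_0+L_1+L_2+Q$. Define
\[
I_{C_0}=(h^0)+v^0I_{L_0},\qquad I_{Z_0}=h^0I_o+v^0I_{L_0}.
\]
The curve $C_0\in\bM_6$ corresponds to the pair $L_0\subset V(h^0)$ and the section $v^0$.

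\begin{proposition}\label{prop:germ}
The curve $Z_0$ lies in $\bE_6$. There is an analytic germ $\bD_6\subset\bE_6$ at $Z_0$ which is isomorphic to
\[
\CC^6\times\{2\times4\text{ matrices of rank}\le1\}
\]
at the origin, and whose general point is a general point of $\Sigma$. In particular, $\bD_6$ is integral, of dimension $11$ and embedding dimension $14$.
\end{proposition}
\begin{proof}
\textbf{Step 1.} \emph{Equations for $\bE_6$.} Let $C\in\bM_6$ vary near $C_0$, with associated pair $L\subset S=V(h)$. Choose analytic coordinates $x,y,z$ near $o$, depending holomorphically on $L$, such that $L=V(y,z)$ and $o$ is the origin when $L=L_0$. Write $h=h_1y+h_2z$. The sheaf $I_{L/S}^\vee$ is locally generated by $1$ and by the map $\vartheta$ with $\vartheta(y)=h_2$ and $\vartheta(z)=-h_1$. Here $y\vartheta$ and $z\vartheta$ lie in $\cO_S$.

By \eqref{eq:dualL}, $I_{L/S}^\vee(1)/\cO_S(1)\cong\cO_L$, and the global sections of $\cO_L$ are constant. So, up to a unit, the section defining $C$ has the form $\lambda\vartheta+v$, where $\lambda$ is a function on $\bM_6$ alone. This $\lambda$ is a local equation of the hyperplane subbundle with fibers $\PP(\rH^0(\cO_S(1)))$. Thus $I_C$ is generated by
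\[
g_1=-yv-\lambda h_2,\qquad g_2=\lambda h_1-zv,\qquad h.
\]
By the Hilbert--Burch theorem, the relations are generated by the columns of
\begin{equation}\label{eq:HB}
\begin{pmatrix}z&h_1\\-y&h_2\\ \lambda&v\end{pmatrix}.
\end{equation}
Consider the chart of $\bE_6$ on which $I_C\to\cO_p$ sends $(g_1,g_2,h)$ to $(a_1,a_2,1)$. In the smooth $17$-fold $\bM_6\times X\times\CC^2$ it is defined by the vanishing of
\[
f_1=a_1z-a_2y+\lambda,\qquad f_2=a_1h_1+a_2h_2+v.
\]
Locally $I_Z=(g_1-a_1h,\,g_2-a_2h)+hI_p$. The point $(C_0,o,0)$ is $Z_0$.

\smallskip\noindent\textbf{Step 2.} \emph{The germ.} The eleven functions
\[
y,\ z,\ a_1,\ a_2,\ f_1,\ f_2,\ \partial_xf_2,\ \partial_yf_2,\ \partial_zf_2,\ h_1,\ h_2
\]
vanish at this point. We claim that their differentials there are independent. Fix $L=L_0$ and set $x=y=z=a_1=a_2=0$. Then $f_1$ becomes $\lambda$, which cuts out the smooth hypersurface of pairs $([h],[v])$ with $h\in\rH^0(I_{L_0}(1))$ and $v\in\rH^0(\cO_S(1))$. On this hypersurface, the last six functions generate the ideal of the locus where the $1$-jets of $h$ and $v$ vanish at $o$. That locus is smooth of codimension $2+4$, because $H$ is very ample. This proves the claim.

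Define $\bD_6\subset\bE_6$ by
\[
\partial_xf_2=0,\qquad
\operatorname{rk}\begin{pmatrix}z&-y&-a_2&a_1\\h_1&h_2&\partial_yf_2&\partial_zf_2\end{pmatrix}\le1.
\]
By the claim, it has the stated isomorphism type.

\smallskip\noindent\textbf{Step 3.} \emph{The general point.} At a general point of $\bD_6$ we have $p\notin L$, and the second row of this matrix is $\mu$ times the first, with $\mu\in\CC$. Fix such a point and regard all functions as functions on $X$. Note that $df_1=-a_2\,dy+a_1\,dz$. Hence
\[
f_1,\ h_1-\mu z,\ h_2+\mu y\in I_p,\qquad f_2-\mu f_1\in I_p^2 .
\]
Row and column operations turn \eqref{eq:HB} into
\[
\begin{pmatrix}z&h_1-\mu z\\-y&h_2+\mu y\\f_1&f_2-\mu f_1\end{pmatrix}.
\]
Up to sign, its minors are $g_1-a_1h$, $g_2-a_2h$ and $h$. The first two lie in $I_p^2$, and $h\in I_p$. So $I_Z\subset I_p^2$. Moreover, at $p$,
\[
dh=y\,dh_1+z\,dh_2+\mu(z\,dy-y\,dz).
\]
The forms $dh_1$ and $dh_2$ are bounded near $Z_0$, while $\mu$ takes arbitrarily large values in every neighborhood of $Z_0$ in $\bD_6$. So $dh(p)\ne0$ at a general point.

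Thus $S$ is smooth at $p$, the curve $C$ is singular at $p$, and $I_Z=I_C\cap I_p^2$. This means that $Z\in\Sigma$. Since $\dim\bD_6=\dim\Sigma$, the proof is complete.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}
For $d\le4$, the scheme $\bR_d=\bH_d$ is smooth by Theorem \ref{thmA}. The assertions for $d=5$ are Propositions \ref{prop:open}, \ref{prop:local} and \ref{prop:global}. By Lemma \ref{lem:limit} and Proposition \ref{prop:germ}, $\bD_6\subset\bR_6$. So the tangent space of $\bR_6$ at $Z_0$ has dimension at least $14>12$.

Let $d=6+e$ with $e\ge1$. Choose a smooth free rational curve $\Gamma_0$ of degree $e$ through a general point $q_0\in X$. The conics through $q_0$ cover $X$, so the strict transform of a general one, $Q$, is free in the blow-up of $X$ at $q_0$. By \cite[Proposition II.3.7]{Kol96}, it avoids the strict transform of $\Gamma_0$. Hence $Q\cap\Gamma_0$ is the reduced point $q_0$.

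A general point $o\in Q$ is a general point of $X$. So it lies on three distinct lines, none of which meets $\Gamma_0$. Construct $Z_0$ and $\bD_6$ from $o$ and $Q$. Then $Z_0$ coincides with $Q$ near $q_0$, and $Z_0\cap\Gamma_0$ is the reduced point $q_0$.

Let $\bT$ be the germ at $(Z_0,\Gamma_0,q_0)$ of the space of triples $(Z,\Gamma,q)$ with $Z\in\bD_6$, $\Gamma\in\bR_e$ and $q\in Z\cap\Gamma$. Since $\Gamma_0$ is free, the evaluation map from the universal curve over $\bR_e$ to $X$ is smooth at $(\Gamma_0,q_0)$, of relative dimension $2e-2$. Also $Z_0$ is smooth at $q_0$. Hence $\bT\to\bD_6$ is smooth of relative dimension $2e-1$. So $\bT$ is integral, of embedding dimension
\[
14+2e-1=2d+1.
\]

The intersection of the two families of curves over $\bT$ contains the section $q$, and its central fiber is a reduced point. So it equals this section, and the unions $Z\cup\Gamma$ form a flat family. By Lemma \ref{lem:limit}, the resulting map $\bT\to\bH_d$ factors through $\bR_d$.

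This map is injective on tangent spaces. Indeed, if a first-order deformation of the union is trivial, then those of $Z_0$ and $\Gamma_0$ are trivial away from $q_0$. They are then trivial everywhere, because both normal sheaves are locally free at $q_0$. Hence their intersection $q$ is constant as well.

Therefore the tangent space of $\bR_d$ at $Z_0\cup\Gamma_0$ has dimension at least $2d+1$, and $\bR_d$ is singular. \qed

\end{document}
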